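\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\Act}{\operatorname{Aut}_{\mathrm{ct}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MW}{\operatorname{MW}}

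\title[Cohomologically trivial automorphisms]{Cohomologically trivial automorphisms of rational genus one surfaces and pencils of Weierstrass cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgachev and Martin classified, in every characteristic, the rational elliptic and quasi-elliptic surfaces on which some automorphism other than the identity fixes all divisor classes. We give a short proof of their classification. The main step is that a jacobian surface with such an automorphism either has two fibers of type $\tD_4$ or has a Weierstrass equation of degree one in the parameter of the base. We also correct a few entries of the original tables and remove eight rows that cannot occur.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p\ge 0$. A \emph{rational genus one surface} is a smooth projective rational surface $S$ with a relatively minimal elliptic or quasi-elliptic fibration $f:S\to\bbP^1$. At most one fiber of $f$ is multiple, and its multiplicity $m$ is the \emph{index} of $S$. The surfaces of index $1$ are those with a section, and they are called \emph{jacobian}. We are concerned with two groups:
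\begin{itemize}
\item the group $\Act(S)$ of \emph{cohomologically trivial} automorphisms, that is, those inducing the identity on $\Pic(S)$;
\item its subgroup $\Act(S)^\dagger$ of elements inducing the identity on $\bbP^1$.
\end{itemize}

\subsection{The classification}
We prove the following form of the theorem of Dolgachev and Martin \cite[Theorem 1.6]{DM}.

\begin{theorem}\label{thm:intro}
Let $S$ be a rational genus one surface of index $m$, and let $J$ be its jacobian surface.
\begin{enumerate}
\item For $m=1$, we have $\Act(S)\neq 1$ exactly when $S$ has one of the equations of Table \ref{tab:jac}. The singular fibers and the groups $\Act(S)$ and $\Act(S)^\dagger$ are then the ones listed.
\item For $m>1$ and $\Act(S)\ne 1$, the multiple fiber and $J$ appear in a row of Table \ref{tab:nonjac}, and $\Act(S)$ and $\Act(S)^\dagger$ embed in the groups of that row. The singular fibers of $S$ have the types listed for $J$ in Table \ref{tab:jac}.
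\end{enumerate}
\end{theorem}

The numbers of moduli are treated in Remarks \ref{rem:modjac} and \ref{rem:modnonjac}.

\begin{remark}
Our cases are numbered as in \cite[Tables 3 and 4]{DM}. Apart from the choice of equations, the tables differ as follows.
\begin{enumerate}
\item The groups in Cases 4 and 7 are larger than stated there. They contain $(x,y,t)\mapsto(-x,\sqrt{-1}\,y,-t)$ and $(x,y,t)\mapsto(\zeta_3x,y,t)$, respectively. In Cases 21, 22 and 24--26 we have adjusted the parameters so that they give the listed fibers.
\item For $m>1$, a surface of index $3$ in characteristic $2$ has to be added, the group in row $4'$ is $\bbZ/4$, and row $9'$ has one modulus. Example \ref{ex:new} shows that these three changes are necessary.
\item Rows $9''$, $10'$, $14''$, $16'$, $23'$, $30'$, $30''$ and $32'$ do not occur, and in rows $9'$ and $13'$ the group has order $2$.
\end{enumerate}
\end{remark}

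\subsection{The method and earlier work}
The proof in \cite{DM} starts from an essentially arbitrary morphism $S\to\bbP^2$. It goes through the possible positions of the base points relative to a degenerate cubic, and meets many surfaces several times. The outcomes are identified by means of the classifications of singular fibers and of extremal fibrations due to Miranda, Persson, Lang and Ito. Equations and groups are computed separately.

We choose the morphism instead. With one family of exceptions, a jacobian surface with $\Act(S)\ne1$ contains a chain of four $(-2)$-curves (Proposition \ref{prop:large}). Such a chain presents $S$ as a pencil of Weierstrass cubics $W(x,y)+tL(x,y)=0$ (Proposition \ref{prop:normal}). On this model $\Act(S)$ consists of Weierstrass substitutions with constant coefficients, so a comparison of coefficients yields the equations and the groups together. None of the classifications just mentioned is needed, and wild automorphisms and quasi-elliptic fibrations require no separate treatment. For $m>1$, the same equations replace the study in \cite[Section 3]{DM} of the action on the Picard functor at the multiple fiber.

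Several ingredients are not new. The descent to $\bbP^2$ and the resulting restriction on base points come from \cite[Lemma 6.1]{DM}. Our normal form is a global version of the one given by Tate's algorithm \cite{Tate}. Lemma \ref{lem:halphen} is the Halphen transform of \cite{HL}, as used in \cite[Theorem 4.2]{DM} and, for vector fields, in \cite{Stadlmayr}. The action on the jacobian and the use of heights in Lemma \ref{lem:jacobian} follow \cite[Theorem 3.3 and Lemma 6.5]{DM}. Detecting effective roots on an anticanonical curve is a standard device from \cite{Looijenga}. We prove what we need of all these. For earlier results over $\mathbb{C}$, see \cite{Karayayla} and \cite{Zhang}. We do not revisit the application to Enriques surfaces in \cite{DM}.

\begin{convention}
All groups are groups of $\Bbbk$-points. In particular, $\mu_n$ is the group of $n$-th roots of unity in $\Bbbk$. Fibers are named by their extended Dynkin diagrams, except that we use Kodaira's symbols for fibers with at most three components. References to \cite{DM} are to the arXiv version.
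\end{convention}

\section{Generalities}

\subsection{Rational genus one surfaces}
We use Kodaira's list of fibers and the following standard facts, for which we refer to \cite[Chapter 4]{CDL} and \cite{Demazure}.

\begin{enumerate}
\item[(F1)] We have $-K_S\sim F$, where $mF$ is a fiber, and $\calO_F(F)$ has order $m$. The negative curves on $S$ are the $(-1)$-curves and the components of reducible fibers, which are $(-2)$-curves. The latter span a sublattice $T(S)$ of $K_S^\perp/\bbZ K_S\cong\sfE_8$, with one irreducible summand for each reducible fiber.
\item[(F2)] Contracting $d$ disjoint $(-1)$-curves, $1\le d\le 7$, gives a weak del Pezzo surface of degree $d$, and this has a birational morphism to $\bbP^2$. For $d=1$, its anticanonical system is a pencil with one base point, whose blow-up is a jacobian rational genus one surface.
\item[(F3)] The jacobian surface $J$ is rational. Its group of sections is $\MW(J)=\Pic^0(S_\eta)=\sfE_8/T(S)$, where $S_\eta$ is the generic fiber. Away from the multiple fiber, $S$ and $J$ are isomorphic \'etale locally on the base, compatibly with translations. Corresponding fibers of $S$ and $J$ have the same type, up to multiplicity.\footnote{For the multiple fiber of an elliptic fibration this is \cite[Theorem 6.6]{LLR}. In the quasi-elliptic case it follows from the preceding statements: $T(S)$ and $T(J)$ have the same finite index in $\sfE_8$, and an irreducible root lattice is determined by its rank and discriminant.}
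\item[(F4)] A Weierstrass equation for a jacobian $S$ with $a_i\in\Bbbk[t]$ and $\deg a_i\le i$ is minimal at every place. Hence the identity component $F^0\cong\Pic^0(F)$ of any fiber $F$ is the smooth locus of the corresponding Weierstrass cubic.
\end{enumerate}

\subsection{Pencils of cubics}
Let $S$ be jacobian and let $\pi:S\to\bbP^2$ be a birational morphism. The fibers map to a pencil of cubics whose general member is integral and smooth at the base points. Conversely, resolving any such pencil gives a jacobian rational genus one surface.

By a \emph{base point} we always mean a point $q$ of $\bbP^2$ itself. Let $k_q$ be the intersection multiplicity of two members at $q$, so that $\sum k_q=9$. Then $\pi^{-1}(q)$ is a chain $R_1,\dots,R_{k_q-1},E_q$, where the $R_i$ are $(-2)$-curves and $E_q$ is a section. If a line meets the general member with multiplicity $i$ at $q$, then its proper transform meets the $i$-th curve of this chain and no other. If $k_q\ge2$, exactly one member is singular at $q$, and its fiber contains the $R_i$. So if a member $C$ has $c$ irreducible components, its fiber has
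\begin{equation}\label{eq:count}
c+\sum_{q}(k_q-1)
\end{equation}
components, where $q$ runs over the base points at which $C$ is singular.

\begin{lemma}\label{lem:plane}
$\Act(S)$ is the group of projective transformations that preserve the pencil and fix every base point.
\end{lemma}

\begin{proof}
An element of $\Act(S)$ preserves $\pi^*\calO(1)$, the system $|-K_S|$ and every negative curve, so it descends to such a transformation. Conversely, such a transformation lifts to the minimal resolution $S$ of the pencil. The lift preserves each chain $\pi^{-1}(q)$, and hence each curve in it. These curves and $\pi^*\calO(1)$ generate $\Pic(S)$.
\end{proof}

\section{Pencils of Weierstrass cubics}

In this section $S$ is jacobian. We call a fiber \emph{large} if four of its components form a diagram $A_4$. The large types are $\tA_i$ with $i\ge4$, $\tD_i$ with $i\ge5$, and $\tE_i$. Any other fiber has at most five components.

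\begin{proposition}\label{prop:large}
Assume that $\Act(S)\neq1$ and that no fiber is large. Then $S$ is the resolution of a pencil
\begin{equation}\label{eq:D4}
x^3+ax^2y+xy^2=t\,yz^2,\qquad a^2\ne4 .
\end{equation}
\end{proposition}

\begin{proof}
For every choice of $\pi$ we have $k_q\le4$, so there are at least three base points. We claim that some $\pi$ has at least four.

Suppose that there are exactly three. Then two of them, $q_1$ and $q_2$, have $k_{q_i}\ge3$. The line through them meets the general member with multiplicity at most $2$ at each. So its proper transform $N$ meets a $(-2)$-curve in each of the two chains, and it misses $E_{q_1}$ and $E_{q_2}$. If $N$ were a $(-2)$-curve, its fiber would be large. Thus $N$ is a $(-1)$-curve, and the line avoids the third base point. Now $N$ and the three curves $E_q$ are four disjoint sections. By (F2), some morphism to $\bbP^2$ contracts all four. Their images are distinct, since the chain over a base point contains only one section. This proves the claim.

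For such a $\pi$, an element $g\ne1$ of $\Act(S)$ fixes four base points. Three of them must lie on a line $\ell=\{z=0\}$, which is then fixed pointwise. By B\'ezout's theorem $\ell$ contains no further base point, so we may take the fourth to be $q=(0:0:1)$. Hence $g=\operatorname{diag}(1,1,\zeta)$ with $\zeta\ne1$, and there are no other base points.

Let $C$ be the member containing $\ell$. It is $g$-invariant and passes through $q$, so its equation is $zf_2$ or $z^2f_1$, where $f_i$ denotes a form of degree $i$ in $x,y$. Its fiber contains all $(-2)$-curves over the three base points on $\ell$, so it has at least $2+(9-k_q-3)=8-k_q$ components. For $zf_2$, the chain over $q$ would add $k_q-1$ more, and the fiber would be large. Therefore $C=\{z^2f_1=0\}$ and $k_q\ge3$.

The member singular at $q$ is $g$-invariant and does not contain $\ell$, so its equation is a form $f_3$. The roots of $f_3$ are the three base points on $\ell$, and $f_1\nmid f_3$ because the pencil has no fixed component. A linear change of $x,y$ now gives \eqref{eq:D4}.
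\end{proof}

We give the monomials $1,x,y,x^2,xy$ the \emph{weights} $0,2,3,4,5$.

\begin{proposition}\label{prop:normal}
Assume that $S$ has a large fiber $F_\infty$, and let $O$ be a section. Then $S$ is the resolution of a pencil with affine equation
\begin{equation}\label{eq:normal}
W+tL=0,\qquad W=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6,
\end{equation}
where $a_i\in\Bbbk$ and $L$ is a linear combination of $1,x,y,x^2,xy$. The section $O$ lies over $o=(0:1:0)$, and $F_\infty$ is the fiber at $t=\infty$. The highest weight $n$ occurring in $L$ is $0,2,3,4,5$ when $F_\infty$ has type $\tE_8,\tE_7,\tE_6,\tD_i,\tA_i$, respectively.
\end{proposition}

\begin{proof}
Since $O$ meets a simple component of $F_\infty$, the dual graph of $F_\infty+O$ contains a diagram
\begin{equation}\label{eq:diagram}
\begin{array}{ccccccccccc}
R_1&-&R_2&-&R_3&-&\cdots&-&R_{k-1}&-&O\\
&&&&|&&&&&&\\
&&&&\ell&&&&&&
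\end{array}
\end{equation}
Here $R_3$ is the branch vertex nearest to $O$, and $k=9,7,6,5,4$ for the five types in the order listed. Contract $O,R_{k-1},\dots,R_1$ in turn to a point $o$. Then $\ell$ becomes a smooth rational curve of self-intersection $1$ on a rational surface. So $|\ell|$ defines a birational morphism to $\bbP^2$ which is an isomorphism near $\ell$. Choose coordinates with $\ell=\{z=0\}$ and $o=(0:1:0)$.

A general member of the resulting pencil is smooth at $o$ and meets $\ell$ nowhere else, so it is a Weierstrass cubic $W=0$. The member corresponding to $F_\infty$ contains $\ell$, so its affine equation $L$ has degree at most $2$. As $k_o=k$, the function $L$ on $\{W=0\}$ has a pole of order $9-k$ at $o$. The functions $1,x,y,x^2,xy,y^2$ have poles of the distinct orders $0,2,3,4,5,6$. Hence $L$ has the stated form, with $n=9-k$.
\end{proof}

Conversely, consider a pencil \eqref{eq:normal} whose general member is smooth along
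$$B=\{W=L=0\}\subset\mathbb{A}^2.$$
Its resolution contains the diagram \eqref{eq:diagram} with $k=9-n$, so $n$ and the type of $F_\infty$ are related in the same way. The set $B$ is non-empty if $n>0$.

A projective transformation that preserves the pencil and fixes $o$ also preserves the common tangent $\ell$ and the member containing it. Comparing the coefficients of $y^2$ and $x^3$, we see that it has the form
\begin{equation}\label{eq:subst}
g(x,y)=(u^2x+\alpha,\ u^3y+\beta x+\gamma),\qquad u\in\Bbbk^\times,\quad \alpha,\beta,\gamma\in\Bbbk .
\end{equation}
Lemma \ref{lem:plane} therefore becomes the following statement.

\begin{corollary}\label{cor:criterion}
For the surface \eqref{eq:normal}, the group $\Act(S)$ consists of the substitutions \eqref{eq:subst} such that
$$\mathrm{(a)}\ \ L\circ g=u^nL,\qquad \mathrm{(b)}\ \ W\circ g\in u^6W+\Bbbk L,\qquad \mathrm{(c)}\ \ g \text{ fixes each point of } B.$$
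Such a $g$ sends $t=-W/L$ to $u^{6-n}t+\mathrm{const}$.
\end{corollary}

\section{The group $\Act(S)$}

From now on we write $G=\Act(S)$ and $G^\dagger=\Act(S)^\dagger$.

\subsection{Jacobian surfaces}

\begin{table}[t]
\resizebox{\textwidth}{!}{$
\begin{array}{|l|l|c|l|c|c|c|}\hline
 &\text{Equation}&p&\text{Singular fibers}&\Delta&G^\dagger&G\\ \hline
1&y^2=x^3+t&\ne2,3&\tE_8,II&t^2&\bbZ/6&\bbG_m\\
2&y^2=x^3+x+t&\ne2,3&\tE_8,I_1,I_1&27t^2+4&\bbZ/2&\bbZ/4\\
3&y^2=x^3+x^2+t&3&\tE_8,I_1&t&\bbZ/2&\bbZ/2\\
4&y^2=x^3+x+t&3&\tE_8&1&\bbZ/6&\bbG_a\rtimes\bbZ/4\\
5&y^2=x^3+t&3&\tE_8&0&\bbZ/2&\bbG_a\rtimes\bbG_m\\
6&y^2+xy=x^3+t&2&\tE_8,I_1&t&\bbZ/2&\bbZ/2\\
7&y^2+y=x^3+t&2&\tE_8&1&Q_8\rtimes\bbZ/3&U\rtimes\bbZ/3\\
8&y^2=x^3+t&2&\tE_8&0&\bbZ/3&\bbG_a\rtimes\bbG_m\\ \hline
9&y^2=x^3+tx^2+x&\ne2&\tD_8,I_1,I_1&t^2-4&\bbZ/2&\bbZ/4\\
10&y^2+axy=x^3+tx^2+x,\ a\ne0&2&\tD_8&1&\bbZ/2&\bbG_a\\
11&y^2=x^3+tx^2+x&2&\tD_8&0&1&\bbG_a\\ \hline
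12&y^2+txy+y=x^3&\ne3&\tA_8,I_1,I_1,I_1&t^3-27&1&\bbZ/3\\ \hline
13&y^2=x^3+tx&\text{any}&\tE_7,III&64t^3&\mu_4&\bbG_m\\
14&y^2+xy=x^3+tx&\ne2&\tE_7,I_2,I_1&t^2(64t-1)&\bbZ/2&\bbZ/2\\
15&y^2+y=x^3+tx&\ne2,3&\tE_7,I_1,I_1,I_1&64t^3+27&1&\bbZ/3\\
16&y^2+xy=x^3+tx&2&\tE_7,I_2&t^2&\bbZ/2&\bbZ/2\\
17&y^2+xy+ay=x^3+tx,\ a\ne0&2&\tE_7,I_1,I_1&t^2+at+a^3+a^4&1&\bbZ/2\\
18&y^2+y=x^3+tx&2&\tE_7&1&1&\bbZ/3\\ \hline
19&y^2+y=x^3+tx^2&\ne2,3&\tD_7,I_1,I_1,I_1&16t^3+27&1&\bbZ/3\\
20&y^2+y=x^3+tx^2&2&\tD_7&1&1&\bbZ/3\\ \hline
21&y^2+txy=x^3+2x^2+x&\ne2&\tA_7,I_2,I_1,I_1&t^2(t^2+16)&1&\bbZ/2\\
22&y^2+txy=x^3+ax^2+x,\ a^2\ne4&\ne2&\tA_7,I_1,I_1,I_1,I_1&(t^2+4a)^2-64&1&\bbZ/2\\ \hline
23&y^2+ty=x^3&\text{any}&\tE_6,IV&27t^4&\mu_3&\bbG_m\\
24&y^2+ty=x^3+ax^2+x,\ a^2\ne3,4&\ne2,3&\tE_6,I_1,I_1,I_1,I_1&\delta&1&\bbZ/2\\
25&y^2+ty=x^3+ax^2+x,\ a^2=3&\ne2,3&\tE_6,II,II&(3at^2-4)^2&1&\bbZ/2\\
26&y^2+ty=x^3+x^2&\ne2,3&\tE_6,I_2,I_1,I_1&t^2(27t^2+16)&1&\bbZ/2\\
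27&y^2+ty=x^3+ax^2+x,\ a^2\ne0,1&3&\tE_6,I_1,I_1&a^3t^2-a^2+1&1&\bbZ/2\\
28&y^2+ty=x^3+x^2&3&\tE_6,I_2&t^2&1&\bbZ/2\\
29&y^2+ty=x^3+x&3&\tE_6&1&1&\bbZ/2\\ \hline
30&y^2=x(x-1)(x-t)&\ne2&\tD_6,I_2,I_2&t^2(t-1)^2&\bbZ/2&\bbZ/2\\ \hline
31&y^2=x^3+atx^2+t^2x,\ a^2\ne4&\text{any}&\tD_4,\tD_4&16t^6&\mu_2&\bbG_m\\ \hline
\end{array}$}
\medskip
\caption{Jacobian surfaces with $G\neq1$. The discriminant $\Delta$ is given up to a non-zero constant, and $\delta=27t^4+8a(2a^2-9)t^2-16(a^2-4)$. If $\Delta=0$, the fibration is quasi-elliptic and only its reducible fibers are listed. The group $U$ is defined in \eqref{eq:U}.}
\label{tab:jac}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:intro} (1)]
By Propositions \ref{prop:large} and \ref{prop:normal}, it is enough to compute $G$ for the pencils \eqref{eq:D4} and \eqref{eq:normal}.

For \eqref{eq:D4}, Lemma \ref{lem:plane} gives $G=\{\operatorname{diag}(1,1,u^{-1})\}\cong\bbG_m$. The base points have $k_q=2,2,2,3$, and the members $t=0,\infty$ give two fibers of type $\tD_4$. Taking $tx/y$ and $t^2z/y$ as new coordinates $x$ and $y$, we obtain \textbf{Case 31}, with the action $(x,y,t)\mapsto(u^2x,u^3y,u^2t)$.

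For \eqref{eq:normal} we apply Corollary \ref{cor:criterion}. We are free to simplify the equation by substitutions \eqref{eq:subst} and by affine changes of $t$. If $n=2,3,4$, we move a point of $B$ to the origin. Then $a_6=L(0,0)=0$, and $\alpha=\gamma=0$ for all $g\in G$.

\smallskip
\underline{Case $n=0$.} Here $L=1$, and only (b) is a condition.

Let $p\ne2$. We reduce to $y^2=x^3+ax+t$ with $a\in\{0,1\}$ or, only for $p=3$, to $y^2=x^3+x^2+t$. In both cases (b) gives $\beta=\gamma=0$. The remaining conditions are $3\alpha=a(u^4-1)=0$ for the first equation, and $\alpha=0$, $u^2=1$ for the second. These are \textbf{Cases 1--5}.

Let $p=2$. If $a_1\ne0$, we reduce to $y^2+xy=x^3+t$, and (b) reads $u=1$, $\alpha=\gamma=0$, $\beta^2=\beta$. This is \textbf{Case 6}. If $a_1=0$, we reduce to $y^2+ay=x^3+t$ with $a\in\{0,1\}$, and (b) reads
$$a(u^3-1)=0,\qquad \beta^2=u^4\alpha,\qquad a\beta=u^2\alpha^2 .$$
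For $a=0$ this says $\alpha=\beta=0$, which is \textbf{Case 8}. For $a=1$ we get \textbf{Case 7}, with $G=U\rtimes\mu_3$. Here
\begin{equation}\label{eq:U}
U=\{(x,y)\mapsto(x+\beta^2,\ y+\beta x+\gamma)\ :\ \beta\in\mathbb{F}_4,\ \gamma\in\Bbbk\}
\end{equation}
is an extension of $(\bbZ/2)^2$ by $\bbG_a$.

\smallskip
\underline{Case $n=2$.} We reduce to $y(y+a_1x)+a_3y=x^3+tx$. Condition (b) says that $a_3(u^3-1)=0$ and that $g$ multiplies $y(y+a_1x)$ by $u^6$. It implies (c), since $B=\{(0,0),(0,-a_3)\}$.

If $a_1=0$, then $\beta=0$. So $G=\bbG_m$ for $a_3=0$, and $G=\mu_3$ for $a_3\ne0$. These are \textbf{Cases 13, 15 and 18}.

If $a_1\ne0$, scale it to $1$. An element $g\ne1$ must exchange the lines $y=0$ and $y+x=0$, so $g=(x,-y-x)$. This satisfies (b) exactly when $2a_3=0$, which gives \textbf{Cases 14, 16 and 17}.

\smallskip
\underline{Case $n=3$.} We reduce to $y^2+a_1xy+ty=h(x)$, where $h$ is a monic cubic with $h(0)=0$. By (a) we have $\beta=0$, and if $u\ne1$, then (b) forces $a_1=0$. For $h=x^3$ we get $G=\bbG_m$, which is \textbf{Case 23}.

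Otherwise $B$ contains a point with $x\neq0$, and $G=\mu_2$. We can take $h=x^3+x^2$ if $h$ has a double root, and $h=x^3+ax^2+x$ with $a^2\ne4$ if not. These are \textbf{Cases 24--29}.

\smallskip
\underline{Case $n=4$.} We reduce $L$ to $x^2+y$, to $x(x-1)$, or to $x^2$. For $L=x^2+y$, the fiber $F_\infty$ has type $\tD_5$ by \eqref{eq:count}, and (a) gives $G=1$.

For $L=x(x-1)$, it has type $\tD_6$, and we can assume $(1,0)\in B$. By (a) and (c), the only candidate for $g\ne1$ is $(x,-y)$, with $p\neq2$. It fixes $B$ exactly when $W(0,y)=W(1,y)=y^2$. This is \textbf{Case 30}.

For $L=x^2$, the equation is $y^2+a_1xy+a_3y=x^3+tx^2+a_4x$. Since the general member is smooth at the origin, we can reduce $(a_3,a_4)$ to $(1,0)$ or $(0,1)$.
\begin{itemize}
\item For $(1,0)$, the fiber has type $\tD_7$, and (b) reads $\beta=0$, $u^3=1$, $a_1(u-1)=0$. This implies (c) and gives \textbf{Cases 19 and 20}.
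\item For $(0,1)$, the fiber has type $\tD_8$ and $B$ is the origin. If $p\ne2$, we can take $a_1=0$, and (b) reads $u^4=1$, $\beta=0$. If $p=2$, it reads $u=1$. These are \textbf{Cases 9--11}.
\end{itemize}
In particular, Cases 9--11 comprise all jacobian surfaces with a fiber of type $\tD_8$.

\smallskip
\underline{Case $n=5$.} We reduce to $L=xy+c$ and $a_1=0$. By (a), $g=(u^2x,u^3y)$. If $g\ne1$, all its fixed points lie on one coordinate axis. As $B\neq\emptyset$, this forces $c=0$. Then $B$ meets both axes, so it meets one of them only at the origin. Thus $G\ne1$ implies
$$c=a_6=a_3a_4=0 .$$
By \eqref{eq:count}, these equalities also hold whenever $F_\infty$ has at least eight components. Smoothness at the origin excludes $a_3=a_4=0$, so two families remain:
\begin{align}
y^2+txy&=x^3+ax^2+x,\label{eq:A7}\\
y^2+txy+y&=x^3+ax^2.\label{eq:A8}
\end{align}
For \eqref{eq:A7}, the fiber has type $\tA_7$, the set $B$ contains a point with $x\ne0$, and $G=\mu_2$. Since $u=\sqrt{-1}$ changes the sign of $a$, we get \textbf{Cases 21 and 22}. For \eqref{eq:A8}, we have $B=\{(0,0),(0,-1),(-a,0)\}$. If $a\neq0$, the fiber has type $\tA_7$ and $G=1$. If $a=0$, it has type $\tA_8$ and $G=\mu_3$. This is \textbf{Case 12}.

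\smallskip
The other columns of the table are read off from the equations. The group $G^\dagger$ is the stabilizer of the function $W/L$. For finite $t$, the cubic $W+tL=0$ is integral. It is singular when $\Delta(t)=0$, and cuspidal when also $c_4(t)=0$. (In Case 24, $\delta$ is a quadratic in $t^2$ with discriminant $256(a^2-3)^3$, so it has four distinct roots.) By \eqref{eq:count}, the fiber is reducible only if the singular point is a base point $q$, and then it has $k_q$ components. This happens at $t=0$ in Cases 13, 14, 16, 21, 23, 26 and 28, and at $t=0,1$ in Case 30. We have $k_q=3$ in Case 23, and $k_q=2$ in the others.
\end{proof}

\begin{remark}\label{rem:modjac}
Cases 10, 17, 22, 24, 27 and 31 have one modulus, and the other cases have none. Indeed, the parameter $a$ is determined up to finitely many values by the $j$-map in Cases 10 and 17, and by the $j$-invariant of the $G$-invariant smooth fiber in Cases 22, 24 and 27. In Case 31 one uses the cross-ratio of the four marked points on the central component of a fiber $\tD_4$.
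\end{remark}

\subsection{Non-jacobian surfaces}
Let $m>1$ and let $mF$ be the multiple fiber. We attach two jacobian surfaces to $S$. The first computes the group $G$. The second is $J$, and it determines the singular fibers.

\begin{lemma}\label{lem:halphen}
There are a jacobian rational genus one surface $S'$, a fiber $F'$ of $S'$ and a point $P\in F'^0$ of order $m$ such that $G$ is the stabilizer of $P$ in $\Act(S')$. The curves $F$ and $F'$ are $G$-equivariantly isomorphic.
\end{lemma}

\begin{proof}
Contract a $(-1)$-curve $E$ to a point $P$ on a weak del Pezzo surface $\calD$ of degree $1$. Let $S'$ be the blow-up of the base point $Q$ of $|-K_\calD|$, with the exceptional curve as zero section. Since $E\cdot F=1$, the curve $F$ maps isomorphically to a member of $|-K_\calD|$, and hence to a fiber $F'$. The points $P$ and $Q$ are smooth points on its unique component of anticanonical degree $1$. We have $\calO_F(F)\cong\calO_{F'}(Q-P)$, so $P$ has order $m$.

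Cohomologically trivial automorphisms preserve all $(-1)$-curves, and every automorphism of $\calD$ fixes $Q$. So $\Act(S')=\Act(\calD)$, and $G$ is the stabilizer of $P$ in this group.
\end{proof}

\begin{lemma}\label{lem:jacobian}
Assume that $J$ has a fiber of type $\tE_i$, $\tD_8$ or $\tA_7$. Then there is a homomorphism $\varphi:G\to\Act(J)$, compatible with the actions on $\bbP^1$, whose kernel consists of translations by elements of $\MW(J)$. It is injective if $F$ is irreducible or of type $I_2$ or $\tE_i$.
\end{lemma}

\begin{proof}
An element $g\in G$ acts on the jacobian of $S_\eta$. By relative minimality, this gives an automorphism $\varphi(g)$ of $J$, which is the identity only if $g$ is a translation. Since $\Pic(S)\to\Pic(S_\eta)$ is surjective, $\varphi(g)$ preserves every section of $J$.

Put $J$ in the form \eqref{eq:normal}, with the given fiber as $F_\infty$. It is the only fiber of its type, so $\varphi(g)$ preserves it. A symmetry of the dual graph of $F_\infty+O$ can move the diagram \eqref{eq:diagram} only for the types $\tE_6$ and $\tA_7$, and then it also moves the component $\{y=0\}$. The equations for these two types show that $y=0$ contains a base point at which $\{L=0\}$ is smooth. So this component meets a section and is preserved. Hence $\varphi(g)$ preserves \eqref{eq:diagram} and descends to $\bbP^2$. It fixes each base point $q$ because it preserves $E_q$. By Lemma \ref{lem:plane}, $\varphi(g)\in\Act(J)$.

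Suppose that $G$ contains the translation by a section $A\ne O$. It fixes a divisor class of degree $m$ on $S_\eta$, so $mA=0$. It preserves all components of the non-multiple fibers, so $A$ meets the corresponding fibers of $J$ in their identity components. The height formula \cite[Theorem 6.24 and Table 6.1]{SS} is a computation of intersection numbers and holds equally for quasi-elliptic fibrations. It gives $0=2+2A\cdot O-c$, where $c$ is the contribution of the one remaining fiber. For the stated types of $F$ we have $c\in\{0,\frac12,\frac43,\frac32\}$, a contradiction.
\end{proof}

\begin{table}[t]
$$
\begin{array}{|c|l|c|c|l|}\hline
\text{Multiple fiber}&\text{Case of }J&G^\dagger\subseteq&G\subseteq&\text{Moduli}\le\\ \hline
2I_0&1,3,6,9,13,14&\bbZ/2&\bbZ/2&0,1,1,1,0,1\\
2I_0&2,4&\bbZ/2&\bbZ/4&1,0\\
3I_0&1,7&\bbZ/3&\bbZ/3&0,0\\
2I_1&2,3&\bbZ/2&\bbZ/2&0,0\\
2I_2&14&\bbZ/2&\bbZ/2&0\\ \hline
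p\tE_8&1\ (p\ne5)&1&\bbZ/5&0\\
3\tE_8&4&\bbZ/3&\bbG_a&1\\
p\tE_8&5,8&1&\bbG_a\rtimes\bbZ/5&0,0\\
2\tE_8&6&\bbZ/2&\bbZ/2&1\\
2\tE_8&7&Q_8&U&1\\ \hline
p\tE_7&13\ (p\ne3),15,18&1&\bbZ/3&0,1,1\\
2\tE_7&16&\bbZ/2&\bbZ/2&1\\
2\tE_7&17&1&\bbZ/2&2\\ \hline
p\tE_6&23\ (p\ne2),24,\dots,29&1&\bbZ/2&0,2,1,1,2,1,1\\ \hline
2\tD_8&10&(\bbZ/2)^2&\bbG_a&2\\
2\tD_8&11&\bbZ/2&\bbG_a&1\\ \hline
m\tA_8,\ p\nmid m&12&\bbZ/3&\bbZ/3&0\\
m\tA_7,\ p\nmid m&21,22&\bbZ/2&\bbZ/2&0,1\\ \hline
\end{array}
$$
\caption{Non-jacobian surfaces with $G\ne1$. The characteristic is restricted as for $J$ in Table \ref{tab:jac}. The fibration is elliptic in the first five rows, and $p>0$ wherever $p$ is the multiplicity.}
\label{tab:nonjac}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:intro} (2)]
Take $S'$, $F'$ and $P$ as in Lemma \ref{lem:halphen}. Since $G\ne1$, the surface $S'$ has an equation from Table \ref{tab:jac}. In Case 31 we put $n=4$, so that $\Act(S')$ always acts by substitutions \eqref{eq:subst} with $t\mapsto u^{6-n}t+\mathrm{const}$.

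\smallskip
\underline{Case: $F'$ lies over $t=\infty$.}
In the coordinates $X=x/t^2$ and $Y=y/t^3$, the action on the Weierstrass cubic at infinity is $(X,Y)\mapsto(v^{-2}X,v^{-3}Y)$ with $v=u^{5-n}$. For $n=5$ this action is trivial, and $F'^0=\bbG_m$, so $p\nmid m$. For $n\le4$ the cubic is $Y^2=X^3$, so $m=p$, and $P$ is fixed only when $v=1$. In both cases
$$G=\{g\in\Act(S'):u^{5-n}=1\}.$$
\begin{itemize}
\item Let $n\le3$, so that $F$ has type $\tE_i$. Then $\varphi$ is injective, so $J$ is in Table \ref{tab:jac}, with the same $n$. Substitutions with $u=1$ are unipotent, so the order of each $g\in G$ divides $5-n$ times a power of $p$. Therefore $\varphi(G)$ lies in the subgroup $\{u^{5-n}=1\}$ of $\Act(J)$. Table \ref{tab:nonjac} lists this subgroup whenever it is non-trivial, together with its intersection with $\Act(J)^\dagger$.

\item Let $n=4$. A non-trivial element with $u=1$ exists only in Cases 10 and 11. So $p=2$, $G=\bbG_a$, and $F$ has type $\tD_8$. Hence $J$ is also in Case 10 or 11. As $\MW(J)=\sfE_8/\sfD_8$ has order $2$, Lemma \ref{lem:jacobian} bounds the order of $G^\dagger\subset\bbG_a$ by $4$ or $2$, respectively.

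\item Let $n=5$. If $F$ has type $\tA_8$, then $G=\bbZ/3$ and $p\ne3$. The surface $J$ is \eqref{eq:A8} with $a=0$, which is Case 12. If $F$ has type $\tA_7$, then $G=\bbZ/2$ and $p\ne2$. By Lemma \ref{lem:jacobian}, either $\Act(J)\ne1$ or $J$ has a section of order $2$. The surfaces \eqref{eq:A8} have no such section: a root in $\Bbbk(t)$ of $4x^3+4ax^2+(tx+1)^2$ would be a unit of $\Bbbk[t]$, and no non-zero constant is a root. In either event $J$ is in Case 21 or 22.
\end{itemize}

\smallskip
\underline{Case: $F'$ lies over a finite value of $t$.}
A substitution \eqref{eq:subst} is determined by its restriction to a Weierstrass cubic. So $G$ is a group of automorphisms of the algebraic group $F'^0\cong\Pic^0(F)$, and it fixes $P\ne0$. This rules out $\bbG_a$. By Table \ref{tab:jac}, $F$ is then smooth or of type $I_1$ or $I_2$.

The only non-trivial automorphism of $\bbG_m$ is inversion. For an automorphism $g$ of order $2,3,4,6$ of an elliptic curve, $1-g$ has degree $4,3,2,1$, respectively. Hence $m\in\{2,3\}$ and $G$ is an $m$-group. If $p\neq m$, it is cyclic, since it acts faithfully on the tangent line at the origin. If $p=m$, the curve $F$ is smooth and ordinary, so its only automorphisms as a group are $\pm1$. This leaves five possibilities:
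\begin{enumerate}
\item[(i)] $F$ is smooth, $m=2$, $p\ne2$, and $G=\bbZ/2$;
\item[(ii)] $F$ is smooth, $m=2$, $p\ne2$, and $G=\bbZ/4$;
\item[(iii)] $F$ is smooth, $m=3$, $p\ne3$, and $G=\bbZ/3$;
\item[(iv)] $F$ is smooth and ordinary, $m=p=2$, and $G=\bbZ/2$;
\item[(v)] $F$ has type $I_1$ or $I_2$, $m=2$, $p\ne2$, and $G=\bbZ/2$.
\end{enumerate}
The group $\Pic^0(F)^G$ has order $4$ in (i), and order $m$ otherwise.

Next we find the reducible fibers of $S$. Let $\Lambda\subseteq\sfE_8$ be the orthogonal complement of the components of $F$. It is $\sfE_7$ for type $I_2$, and $\sfE_8$ otherwise. Since $G$ acts trivially on $\Pic(S)$, restriction to $F$ gives a homomorphism
\begin{equation}\label{eq:period}
\Lambda\longrightarrow\Pic^0(F)^G/\langle\calO_F(F)\rangle .
\end{equation}
Its kernel is $\Lambda$ or, only in (i), a sublattice of index $2$ in $\sfE_8$, that is, $\sfD_8$ or $\sfE_7\oplus\sfA_1$. So the kernel is spanned by roots. Each of these is represented by a divisor $D$ with $D^2=-2$ and $\calO_F(D)\cong\calO_F$. The sequence
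$$0\to\calO_S(D+K_S)\to\calO_S(D)\to\calO_F\to0$$
shows that $h^0(D)>0$ or $h^1(-D)=h^1(D+K_S)>0$. In the second case, $\chi(-D)=0$ implies that $-D$ or $D+K_S$ is effective. Thus one of $\pm D$ is effective, and it is supported in fibers because $D\cdot F=0$. So $T(S)$ contains the kernel of \eqref{eq:period}.

It follows that $S$ has a fiber of type $\tE_8$, with two exceptions. In (i) it may instead have a fiber $\tD_8$, or a fiber $\tE_7$ and a fiber with two components. If $F$ has type $I_2$, the other reducible fiber is $\tE_7$.

By Lemma \ref{lem:jacobian}, $G$ embeds in $\Act(J)$, and its image preserves a fiber of the type of $F$. In particular $J$ is elliptic. We now consult Table \ref{tab:jac}.
\begin{itemize}
\item In (i), $J$ is in one of Cases 1--4, 9, 13 and 14.
\item In (ii), $J$ is in Case 2 or 4, because an element of order $4$ in Case 1 preserves no smooth fiber. In both cases $\Act(J)^\dagger$ has no element of order $4$.
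\item In (iii), $J$ is in Case 1 or 7.
\item In (iv), $J$ is in Case 6 or 7. The surfaces $S$ and $J$ become birational after a finite base change, so the non-rational curve $F$ is dominated by the corresponding smooth fiber of $J$. That fiber is therefore ordinary, which excludes Case 7.
\item In (v), $J$ is in Case 2 or 3 for type $I_1$, and in Case 14 for type $I_2$.
\end{itemize}
These are the first five rows of Table \ref{tab:nonjac}.
\end{proof}

\begin{remark}\label{rem:modnonjac}
The last column of Table \ref{tab:nonjac} is obtained as in \cite[Theorem 6.8]{DM}, and under the same hypothesis. By Ogg--Shafarevich theory, an elliptic $S$ is determined by $J$ and a point of order $m$ on the identity component of a fiber. For quasi-elliptic $S$ this is assumed, as condition (OS) of \cite{DM}. On the fibers of the prescribed type, these points form a finite set or a curve. The bound is the number of moduli of $J$, plus one if they form a curve on which $\Act(J)$ has finite orbits.
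\end{remark}

\begin{example}\label{ex:new}
The construction of Lemma \ref{lem:halphen} can be run backwards \cite{HL}. Let $P$ be a point of order $m$ on a smooth fiber of $S'$. Contracting the zero section and blowing up $P$ gives a surface $S$ of index $m$, and $G$ is the stabilizer of $P$.
\begin{enumerate}
\item Take $p=2$, Case 7, and $P=(0,0)$ over $t=0$. Then $m=3$, $G=\bbZ/3$, and $S$ has a fiber of type $\tE_8$. This surface is missing from \cite[Table 4]{DM}.
\item Take $p=3$, Case 4, and $P=(0,0)$ over $t=0$. Then $m=2$ and $G=\bbZ/4$, so $J$ is in Case 4.
\item Take Case 9 and $P=(x_0,0)$ with $x_0\neq0$ on a smooth fiber. The section $(0,0)$ meets this fiber in a point outside $\langle P\rangle$, so \eqref{eq:period} is non-zero. Since \eqref{eq:period} vanishes on $T(S)\supseteq\sfD_8$, we get $T(S)=\sfD_8$, and $J$ is in Case 9. The $j$-invariant of the multiple fiber varies with $x_0$, so these surfaces have one modulus.
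\end{enumerate}
\end{example}

\begin{thebibliography}{99}

\bibitem{CDL} F.~Cossec, I.~Dolgachev, C.~Liedtke, \emph{Enriques surfaces I}, Springer.

\bibitem{Demazure} M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

\bibitem{DM} I.~Dolgachev, G.~Martin, \emph{Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics}, Adv. Math. 400 (2022); arXiv:2101.05246.

\bibitem{HL} B.~Harbourne, W.~E.~Lang, \emph{Multiple fibers on rational elliptic surfaces}, Trans. Amer. Math. Soc. 307 (1988), 205--223.

\bibitem{Karayayla} T.~Karayayla, \emph{The classification of automorphism groups of rational elliptic surfaces with section}, Adv. Math. 230 (2012), 1--54.

\bibitem{LLR} Q.~Liu, D.~Lorenzini, M.~Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004), 455--518.

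\bibitem{Looijenga} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem{SS} M.~Sch\"utt, T.~Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.

\bibitem{Stadlmayr} C.~Stadlmayr, \emph{Rational (quasi-)elliptic surfaces with global vector fields in odd characteristic}, arXiv:2606.25839.

\bibitem{Tate} J.~Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, in: Modular functions of one variable IV, Lecture Notes in Math. 476, Springer, 1975, 33--52.

\bibitem{Zhang} D.-Q.~Zhang, \emph{Automorphisms of finite order on Gorenstein del Pezzo surfaces}, Trans. Amer. Math. Soc. 354 (2002); arXiv:math/0202131.

\end{thebibliography}

\end{document}
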